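# Quantumness of channels: sharp bounds between noncommutativity and coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantumness of a channel can be judged by the commutators of its outputs or by their coherence in the best basis. Naikoo, Banerjee and Srikanth introduced a measure $\mu$ of the first kind and observed, for several qubit channels, that it agrees well with a measure of the second kind. We determine the relation for all finite-dimensional channels. For input dimension $n$ and output dimension $d$, the mean squared trace-norm coherence $Q$ satisfies
$$\mu/4\le Q\le 32\sqrt{d^3\min\{n^2,\ln d\}\,\mu}.$$
The lower bound has the best constant. The upper bound is optimal up to an absolute factor for every $n$ and $d$. We also give an exact formula for $\mu$ on all qubit channels, which corrects the reported values for amplitude damping and Unruh noise.

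## I. Introduction

A channel is semiclassical if all its outputs are diagonal in one basis or, equivalently, if they commute pairwise. Each description suggests a way to quantify quantumness. Shahbeigi and Akhtarshenas [1] averaged the coherence of the outputs and minimized over bases. Naikoo, Banerjee and Srikanth [2], building on Ref. [3], took the largest commutator of two outputs. Their measure needs no search over bases and is accessible to interferometry.

The main conclusion of Ref. [2] is that the two measures agree well. It rests on a table of qubit examples. This leaves open whether either measure controls the other in general, and what happens in higher dimensions.

The same two viewpoints occur for ensembles of states, with measures based on disturbance or coherence [4, 5] and on commutators [6]. Wagner and Galvão [7] recently used the quantity underlying Ref. [2] as an exact test of commutativity. A comparison of the measures requires a robust version of such a test.

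The closest results concern almost commuting matrices. Glashoff and Bronstein [8] compared the commutator of two matrices with their joint diagonalization error. Glebsky [9] and Filonov and Kachkovskiy [10] gave dimension-free estimates in the normalized Hilbert–Schmidt norm. The best estimate known to us for $m$ Hermitian contractions is due to Bansil and Kachkovskiy [11]: commutators of size $\varepsilon$ give squared distance at most $C(m)\varepsilon^{2/3^{m-1}}$ from a commuting family. Hastings [12] constructed approximate joint measurements, with an error that also grows with $m$. A channel can have $n^2$ linearly independent outputs, so such bounds quickly lose their force.

Here we prove a bound that is uniform in the number of outputs, and show that it is optimal. We measure the outputs weakly and repeatedly, as observables, and then round the resulting measurement to an orthonormal basis. The first step adapts the entropy argument of correlation rounding [13, 14] and stochastic localization [15]. The second uses the sampling algorithm for determinantal processes of Ref. [16].

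Section II states the results and proves the bounds. Section III treats qubit channels and constructs the extremal channels. Section IV describes the experimental consequences, Sec. V discusses the results and their limits, and Sec. VI concludes.

## II. Quantumness of channels

### A. The measures and their relation

Let $\Phi$ be a channel from $\mathbb C^n$ to $\mathbb C^d$, with $n,d\ge2$. We write $\|\cdot\|_p$ for the unnormalized Schatten norms and $\langle X,Y\rangle=\operatorname{Tr}X^\dagger Y$. The letters $c,C$ denote positive absolute constants. The measure of Ref. [2] is
$$\mu(\Phi)=\max_{\rho,\sigma}\mathcal M(\Phi(\rho),\Phi(\sigma)),\qquad \mathcal M(\rho,\sigma)=2\|[\rho,\sigma]\|_2^2 .$$
For a probability distribution $\nu$ on input states, let $\mu_\nu\le\mu$ be the average of $\mathcal M(\Phi(\rho),\Phi(\sigma))$ over two independent inputs.

Given an orthonormal basis, let $\Delta$ delete the off-diagonal entries, and put
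$$C_{\rm tr}(A)=\|A-\Delta A\|_1,\qquad C_{l_1}(A)=\sum_{j\ne k}|A_{jk}| .$$
We have $C_{\rm tr}\le C_{l_1}$, with equality for qubits. Following Ref. [1], define
$$Q_\nu(\Phi)=\min_{\rm basis}\int C_{\rm tr}(\Phi(\rho))^2\,d\nu(\rho),\qquad Q(\Phi)=\sup_\nu Q_\nu(\Phi).$$
Define $Q^{l_1}_\nu$ and $Q^{l_1}$ in the same way from $C_{l_1}$. For qubits, the measure computed in Ref. [1] and used in Ref. [2] is $\frac52Q_\nu$, with $\nu$ uniform on the Bloch ball.

**Theorem 1.** Let $L=\min\{n^2,\ln d\}$. For every channel and every $\nu$,
$$Q_\nu\le32\sqrt{d^3L\,\mu_\nu},\qquad Q^{l_1}_\nu\le8\sqrt{d^5L\,\mu_\nu}. \tag{1}$$
Moreover,
$$\mu/4\le Q\le32\sqrt{d^3L\,\mu}. \tag{2}$$

**Theorem 2.** These bounds are optimal in the following sense.

(a) For all $n,d\ge2$, the constant $1/4$ in Eq. (2) cannot be increased.

(b) For all $n,d\ge2$, some channel has $Q\ge c\sqrt{d^3L\,\mu}>0$.

(c) For all $d\ge2$ and $\mu_0>0$, with the input dimension unrestricted,
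$$c\min\{1,\sqrt{\mu_0d^3\ln d}\}\le\sup_{\mu(\Phi)\le\mu_0}Q(\Phi)\le32\min\{1,\sqrt{\mu_0d^3\ln d}\}.$$

(d) For all $d\ge2$, some channel has $Q^{l_1}\ge c\sqrt{d^5\mu}>0$.

### B. Measuring almost commuting observables jointly

Let $A_i$ be finitely many Hermitian $d\times d$ matrices whose real span has dimension $m$. Give them probabilities $p_i>0$, and set
$$\Gamma^2=\sum_{i,j}p_ip_j\|[A_i,A_j]\|_2^2 .$$
A finite POVM $\{E_x\}$, together with real estimates $a_{ix}$, has error
$$V=\sum_ip_i\sum_x\operatorname{Tr}E_x(A_i-a_{ix})^2 .$$

**Lemma 1.** The infimum of $V$ is at most $\Gamma\min\{\sqrt{8d\ln d},\sqrt{md/2}\}$.

*Proof.* If $\Gamma=0$, measure in a common eigenbasis. Otherwise, by homogeneity, assume $\|A_i\|_\infty\le1$. Fix $\tau>0$ and an integer $N>\tau$, and let $\eta=\sqrt{\tau/N}$.

One round of measurement picks $i$ with probability $p_i$ and applies the Kraus operators
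$$K_{is}=\sqrt{(I+s\eta A_i)/2},\qquad s=\pm1.$$
A record $x=(i_1,s_1,\dots,i_t,s_t)$ of $t$ rounds has Kraus operator and effect
$$M_x=\sqrt{p_{i_1}\cdots p_{i_t}}\,K_{i_ts_t}\cdots K_{i_1s_1},\qquad E_x=M_x^\dagger M_x .$$
Both $M_x^\dagger M_x$ and $M_xM_x^\dagger$ sum to $I$ over records of length $t$.

*Back-action.* The map $\mathcal T(X)=\sum_{j,s}p_jK_{js}XK_{js}$ is self-adjoint. In an eigenbasis of $A_j$, the map $X\mapsto\sum_sK_{js}XK_{js}$ multiplies the entry with eigenvalues $a,b$ by
$$\cos\frac{\arcsin\eta a-\arcsin\eta b}{2}.$$
This number lies in $[0,1]$ and is at least $1-\eta^2(a-b)^2/[8(1-\eta^2)]$. Hence the spectrum of $\mathcal T$ lies in $[0,1]$, and $1-\mathcal T^t\le t(1-\mathcal T)$. It follows that
$$\sum_ip_i\langle A_i,(1-\mathcal T^t)A_i\rangle\le\frac{t\eta^2\Gamma^2}{8(1-\eta^2)}. \tag{3}$$
Expanding the square gives $\sum_x\|[A,M_x]\|_2^2=2\langle A,(1-\mathcal T^t)A\rangle$ for Hermitian $A$. For $t\le N$ we therefore have
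$$\sum_{i,x}p_i\|[A_i,M_x]\|_2^2\le\frac{\tau\Gamma^2}{4(1-\eta^2)}. \tag{4}$$

*The bound with $\ln d$.* Let $\omega_x=E_x/\operatorname{Tr}E_x$. With $S$ the von Neumann entropy in nats, put
$$h_t=\sum_{x\text{ of length }t}\operatorname{Tr}E_x\;S(\omega_x).$$
Since $h_0=d\ln d$ and $h_N\ge0$, some $t<N$ has $h_t-h_{t+1}\le d\ln d/N$. Fix this $t$.

The effects after one more round satisfy $\sum_sE_{xis}=p_iE_x$. Thus $\omega_x$ is the average of the two states $\omega_{xis}$, with probabilities $\operatorname{Tr}E_{xis}/(p_i\operatorname{Tr}E_x)$. If $\chi_{xi}$ is the Holevo quantity of this ensemble, then
$$\sum_{i,x}p_i\operatorname{Tr}E_x\;\chi_{xi}=h_t-h_{t+1}\le\frac{d\ln d}{N}. \tag{5}$$

Fix $x$ and $i$, and let $\Pi_a$ be the spectral projections of $A_i$. Define classical random variables $a,b,s$ by
$$\Pr(a,b)=\frac{\|\Pi_bM_x\Pi_a\|_2^2}{\operatorname{Tr}E_x},\qquad\Pr(s\mid a,b)=\frac{1+s\eta b}{2}.$$
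Summing over $b$ shows that $s$ has the ensemble probabilities above and that $\Pr(a\mid s)=\operatorname{Tr}\Pi_a\omega_{xis}$. Holevo's bound and Pinsker's inequality [17] give
$$\chi_{xi}\ge I(a:s)\ge\tfrac12\operatorname{Var}\mathbb E[s\mid a]=\tfrac12\eta^2\operatorname{Var}\mathbb E[b\mid a].$$
Since $a=\mathbb E[b\mid a]+\mathbb E[a-b\mid a]$, we obtain
$$\sqrt{\operatorname{Var}a}\le\frac{\sqrt{2\chi_{xi}}}{\eta}+\sqrt{\mathbb E(a-b)^2}. \tag{6}$$

Choose the estimate $a_{ix}=\mathbb Ea$. Then
$$\operatorname{Var}a=\frac{\operatorname{Tr}E_x(A_i-a_{ix})^2}{\operatorname{Tr}E_x},\qquad\mathbb E(a-b)^2=\frac{\|[A_i,M_x]\|_2^2}{\operatorname{Tr}E_x}.$$
Apply Minkowski's inequality to Eq. (6) with weights $p_i\operatorname{Tr}E_x$. By Eqs. (4) and (5),
$$\sqrt V\le\sqrt{\frac{2d\ln d}{\tau}}+\sqrt{\frac{\tau\Gamma^2}{4(1-\eta^2)}} .$$
Taking $\tau=\sqrt{8d\ln d}/\Gamma$ and $N\to\infty$ proves the first bound.

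*The bound with $m$.* Choose a Hermitian basis $B_1,\dots,B_m$ of the span such that
$$A_i=\sum_\alpha u_{i\alpha}B_\alpha,\qquad\sum_ip_iu_{i\alpha}u_{i\beta}=\delta_{\alpha\beta}.$$
This is obtained by orthonormalizing the coefficient functions of any basis. Use all $N$ rounds and the estimates
$$b_{\alpha x}=\frac1{N\eta}\sum_{t=1}^Ns_tu_{i_t\alpha},\qquad a_{ix}=\sum_\alpha u_{i\alpha}b_{\alpha x}.$$
Then $V=\sum_{\alpha,x}\operatorname{Tr}E_x(B_\alpha-b_{\alpha x})^2$.

Fix $\alpha$ and write $y_t=s_tu_{i_t\alpha}$. The self-adjoint map $X\mapsto\sum_{i,s}p_i\,s\,u_{i\alpha}K_{is}XK_{is}$ sends $I$ to $\eta B_\alpha$. Consequently
$$\sum_xy_tE_x=\eta\,\mathcal T^{t-1}(B_\alpha),\qquad\sum_xy_t^2\operatorname{Tr}E_x=d,$$
and, for $t<t'$,
$$\sum_xy_ty_{t'}\operatorname{Tr}E_x=\eta^2\langle B_\alpha,\mathcal T^{t'-t-1}B_\alpha\rangle\le\eta^2\|B_\alpha\|_2^2 .$$
Substitution gives
$$\sum_x\operatorname{Tr}E_x(B_\alpha-b_{\alpha x})^2\le\frac d\tau+\frac2N\sum_{t=1}^N\langle B_\alpha,(1-\mathcal T^{t-1})B_\alpha\rangle .$$
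The sum of any quadratic form over the $B_\alpha$ equals its $p$-average over the $A_i$. Equation (3) therefore yields
$$V\le\frac{md}{\tau}+\frac{\tau\Gamma^2}{8(1-\eta^2)}.$$
Take $\tau=\sqrt{8md}/\Gamma$ and $N\to\infty$. ∎

### C. From a measurement to a basis

**Lemma 2.** Suppose $\sum_xv_xv_x^\dagger=I$ on $\mathbb C^d$. There is a random orthonormal basis, depending only on the vectors $v_x$, with the following property. For every Hermitian $A$ and all real $a_x$, with $V_A=\sum_x\|(A-a_x)v_x\|^2$,
$$\mathbb E\,C_{\rm tr}(A)^2\le16d\,V_A,\qquad\mathbb E\,C_{l_1}(A)^2\le4d^2V_A .$$

*Proof.* Start with $P_0=I$. At step $k$, the projection $P=P_{k-1}$ has rank $r=d-k+1$. Pick $x$ with probability $\|Pv_x\|^2/r$, and set
$$e=e_k=\frac{Pv_x}{\|Pv_x\|},\qquad P'=P_k=P-ee^\dagger .$$
Conditionally on $P$, we have $\mathbb E\,ee^\dagger=P/r$.

For Hermitian $X$, define $f_X(P)=\sum_x\|P(X-a_x)Pv_x\|^2$. Since $P'Xe=P'(X-a_x)e$,
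$$\mathbb E\big[\|P'Xe\|^2\mid P\big]\le f_X(P)/r . \tag{7}$$

We claim that $f_A(P_k)$ does not increase in expectation. Put $F=\sum_xa_xv_xv_x^\dagger$ and $F_2=\sum_xa_x^2v_xv_x^\dagger$. Expanding the squares gives
$$f_A(P)=\|P(A-F)P\|_2^2+f_F(P),\qquad f_F(P)=\operatorname{Tr}PF_2-\|PFP\|_2^2 .$$
The term $\|P(A-F)P\|_2^2$ cannot increase when $P$ is replaced by $P'$. For the other term,
$$f_F(P')=f_F(P)-\big(e^\dagger F_2e-\|PFe\|^2\big)+\|P'Fe\|^2 .$$
The bracket has conditional mean $f_F(P)/r$. By Eq. (7), the last term has conditional mean at most $f_F(P)/r$. This proves the claim.

As $f_A(I)=V_A$, Eq. (7) now gives
$$\mathbb E\|P_kAe_k\|^2\le\frac{V_A}{d-k+1}. \tag{8}$$
The vector $P_kAe_k$ is the part of the $k$th column of $A$ below the diagonal. Hence
$$C_{\rm tr}(A)\le2\sum_{k<d}\|P_kAe_k\|,\qquad C_{l_1}(A)\le2\sum_{k<d}\sqrt{d-k}\,\|P_kAe_k\| .$$
Apply Minkowski's inequality and Eq. (8). For the first estimate, also use $\sum_{r=2}^dr^{-1/2}\le2\sqrt d$. ∎

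### D. Proof of Theorem 1

The integrands are uniformly continuous in the input states and the basis, so it suffices to treat finitely supported $\nu=\{p_i,\rho_i\}$. Take $A_i=\Phi(\rho_i)$. Then $m\le n^2$ and $\Gamma^2=\mu_\nu/2$, so Lemma 1 gives $\inf V\le2\sqrt{dL\mu_\nu}$.

Split each effect into rank-one terms with the same estimates. This leaves $V$ unchanged. Apply Lemma 2 to each $A_i$ and average with weights $p_i$. For each of the two inequalities, some basis does at least as well as the random one. This proves Eq. (1) and the upper bound in Eq. (2).

The lower bound follows an argument of Ref. [8]. Let $A,B$ be outputs attaining $\mu$. In any basis, put $X=A-\Delta A$ and $Y=B-\Delta B$. Then
$$[A,B]=[X,B]+[\Delta A,Y].$$
Commutation with a state does not increase the Hilbert–Schmidt norm, because its eigenvalues differ by at most one. Also, $\|X\|_2\le\|X\|_1/\sqrt2$ for traceless Hermitian $X$. Thus
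$$\mu\le(\|X\|_1+\|Y\|_1)^2\le2(\|X\|_1^2+\|Y\|_1^2).$$
Giving the two inputs equal probability yields $\mu\le4Q$. ∎

## III. Application to quantum channels

### A. Qubit channels

Let $\Phi$ act on Bloch vectors by $\vec a\mapsto T\vec a+\vec t$, and let $\operatorname{cof}T$ be the cofactor matrix. For a unit vector $\hat w$, set
$$\vec p=(\operatorname{cof}T)^{\mathsf T}\hat w,\quad\vec q=T^{\mathsf T}(\hat w\times\vec t),\quad\alpha=|\vec p|,\quad\beta=|\vec q|,\quad R=\sqrt{\beta^2+8\alpha^2}.$$

**Proposition 3.** With the fraction read as zero when $R=0$,
$$\mu(\Phi)=\max_{|\hat w|=1}\frac{(R+3\beta)^3}{8(R+\beta)} .$$

*Proof.* For qubits, $\mathcal M$ is the squared length of the cross product of the Bloch vectors [2]. By convexity, the maximum is attained on pure inputs. Write these as $\vec g\mp\vec h$, where $\vec g\perp\vec h$, $|\vec g|=\cos\theta$ and $|\vec h|=\sin\theta$.

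The component along $\hat w$ of the cross product of the outputs is
$$2\hat w\cdot[(T\vec g+\vec t)\times T\vec h]=2\vec p\cdot(\vec g\times\vec h)+2\vec q\cdot\vec h .$$
Since $(\operatorname{cof}T)T^{\mathsf T}=(\det T)I$, the vectors $\vec p$ and $\vec q$ are orthogonal. We can therefore align $\vec g\times\vec h$ with $\vec p$ and $\vec h$ with $\vec q$ at the same time. Hence
$$\sqrt\mu=\max_{\hat w}\max_{0\le\theta\le\pi/2}2\sin\theta\,(\alpha\cos\theta+\beta). \tag{9}$$
The inner maximum occurs at $\cos\theta=2\alpha/(R+\beta)$. Substitution gives the formula. ∎

For unital channels, $\beta=0$, so $\mu=s_1^2s_2^2$, where $s_1,s_2$ are the two largest singular values of $T$.

For amplitude damping, $T=\operatorname{diag}(\sqrt{1-\gamma},\sqrt{1-\gamma},1-\gamma)$ and $\vec t=\gamma\hat z$. With $u=|\hat w\times\hat z|$,
$$\alpha=(1-\gamma)\sqrt{1-\gamma u^2},\qquad\beta=\gamma\sqrt{1-\gamma}\,u .$$
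Differentiation shows that $\alpha\cos\theta+\beta$ is nondecreasing in $u\in[0,1]$. Taking $u=1$ gives
$$\mu_{\rm AD}=(1-\gamma)\frac{(R_\gamma+3\gamma)^3}{8(R_\gamma+\gamma)},\qquad R_\gamma=\sqrt{\gamma^2+8(1-\gamma)^2}. \tag{10}$$

The value $1-\gamma$ reported in Ref. [2] belongs to the inputs $|0\rangle,|+\rangle$. It is below the maximum for every $0<\gamma<1$, as $\theta=\pi/4$ in Eq. (9) shows. At $\gamma=1/2$, for example, the inputs $(\pm\sqrt3/2,0,1/2)$ attain $27/32$.

**Table I.** Exact values of $\mu$ for qubit channels.

| Channel | Ref. [2] | Exact value |
|---|---|---|
| Dephasing with factor $\Lambda$ (RTN, NMD, PD) | $\Lambda^2$ | $\Lambda^2$ |
| Generalized depolarizing, $T=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$ | $\lambda_1^2\lambda_3^2$ | $\max_{i<j}\lambda_i^2\lambda_j^2$ |
| Amplitude damping | $1-\gamma$ | Eq. (10) |
| Unruh | $\cos^2r$ | Eq. (10) with $\gamma=\sin^2r$ |

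### B. Extremal channels: proof of Theorem 2

Let $K=\lfloor\log_2d\rfloor$ and $D=2^K>d/2$. Identify a $D$-dimensional subspace of $\mathbb C^d$, with projection $\Pi$, with $K$ qubits. Extend their Pauli operators $\sigma^{(l)}_\alpha$ by zero.

We use a form of the standard bound for entanglement-breaking qubit channels [18]. Every measure-and-prepare channel $\mathcal E(X)=\sum_y\operatorname{Tr}(F_yX)\,\xi_y$, including every $\Delta$, satisfies
$$\sum_{\alpha=1}^3\big\langle\sigma^{(l)}_\alpha,(1-\mathcal E)\sigma^{(l)}_\alpha\big\rangle\ge2D . \tag{11}$$
Indeed, the vectors $\operatorname{Tr}F_y\vec\sigma^{(l)}$ and $\operatorname{Tr}\xi_y\vec\sigma^{(l)}$ have lengths at most $\operatorname{Tr}F_y\Pi$ and $1$. The terms containing $\mathcal E$ thus sum to at most $D$, while the other terms sum to $3D$.

We also use the identity
$$\Big\|\Big[\sum_l\vec g_l\cdot\vec\sigma^{(l)},\sum_l\vec g_l^{\,\prime}\cdot\vec\sigma^{(l)}\Big]\Big\|_2^2=4D\sum_l|\vec g_l\times\vec g_l^{\,\prime}|^2 . \tag{12}$$

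*Part (a).* Measure the input and prepare one of two pure qubit states whose Bloch vectors make an angle $2\theta$. Then $\mu=\sin^22\theta$. The basis along the bisector gives $Q\le\sin^2\theta$. Hence $\mu/Q\ge4\cos^2\theta$, which tends to $4$ as $\theta\to0$.

*Part (b).* Set $k=\min\{K,\lfloor(n^2-1)/3\rfloor\}\ge L/5$. Let $n_0$ be the least integer with $N_0:=n_0^2-1\ge3k$. Then $n_0\le n$ and $n_0(n_0+1)\le11k$.

We first find an orthonormal basis $G_a$ of the traceless Hermitian matrices on $\mathbb C^{n_0}\subseteq\mathbb C^n$ such that $g_a(\rho)=\operatorname{Tr}G_a\rho$ satisfies
$$\|g(\rho)\|_{\ell_4}\le Ck^{-1/4}\quad\text{for every state }\rho. \tag{13}$$
The construction uses the usual concentration and net argument [19]. Choose the basis uniformly at random. For a fixed pure state on $\mathbb C^{n_0}$, the vector $g$ is uniform on a sphere of radius at most one in $\mathbb R^{N_0}$. Its $\ell_4$ norm is a 1-Lipschitz function with mean at most $(3/N_0)^{1/4}$.

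By Lévy's lemma [17], this norm exceeds its mean by $C_1N_0^{-1/4}$ with probability at most $2e^{-cC_1^2\sqrt{N_0}}$. The unit sphere of $\mathbb C^{n_0}$ has a $1/4$-net with at most $9^{2n_0}$ points. For a large absolute $C_1$, some basis therefore satisfies the bound on the whole net. Every pure state is within trace norm $1/2$ of a net state. By linearity, the supremum over pure states is at most twice the maximum over the net. Convexity and compression to $\mathbb C^{n_0}$ give Eq. (13).

Group the first $3k$ coordinates into vectors $\vec g_1,\dots,\vec g_k$, and define
$$H(X)=\sum_{l\le k}\vec g_l(X)\cdot\vec\sigma^{(l)},\qquad\Phi(X)=\frac{I\operatorname{Tr}X+\epsilon H(X)}{d}.$$
For small $\epsilon>0$ this is a channel, since its Choi matrix is positive definite at $\epsilon=0$. Equations (12) and (13) and the Cauchy–Schwarz inequality give
$$\mu\le\frac{C\epsilon^4}{kd^3}. \tag{14}$$

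Let $\nu$ be uniform on the pure states of $\mathbb C^{n_0}$, so that $\mathbb E\,g_ag_b=\delta_{ab}/[n_0(n_0+1)]$. Fix any output basis and put $Y=H(\rho)-\Delta H(\rho)$. By Eq. (11),
$$\mathbb E\|Y\|_2^2=\mathbb E\langle H,(1-\Delta)H\rangle\ge\frac{2kD}{n_0(n_0+1)}\ge\frac d{11}.$$
The eigenvalues of $H(\rho)$ on the $K$ qubits are the sums $\sum_l\pm|\vec g_l|$, and $\sum_l|\vec g_l|^2\le1$. Hence $\|H\|_4^4\le3d$. Since $\Delta$ contracts Schatten norms, $\|Y\|_4^4\le48d$.

Hölder's inequality gives $\|Y\|_1^2\ge\|Y\|_2^6/\|Y\|_4^4$. Jensen's inequality then gives $\mathbb E\|Y\|_1^2\ge cd^2$, so $Q_\nu\ge c\epsilon^2$. Together with Eq. (14), this proves (b). Here $\mu>0$ follows from Theorem 1.

*Part (c).* The upper bound follows from Theorem 1 and $Q\le4$. For the lower bound, use labels $z=(\vec z_1,\dots,\vec z_K)$, with each $\vec z_l\in\{\pm\hat x,\pm\hat y,\pm\hat z\}$. Put
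$$\theta=K^{-1/2},\qquad H_z=\sum_l\vec z_l\cdot\vec\sigma^{(l)},\qquad W_z=\sin(\theta H_z).$$
The matrix $W_z$ is a traceless Hermitian contraction. For $0<\epsilon\le1$, let $\Phi$ measure the label $z$ and prepare
$$\Phi_z=(I+\epsilon W_z)/d .$$

Working in an eigenbasis of $H_z$ shows that $\|[W_z,X]\|_2\le\theta\|[H_z,X]\|_2$. Apply this twice, and use Eq. (12) and convexity:
$$\mu\le\frac{2\epsilon^4}{d^4}\,\theta^4\cdot4KD\le\frac{8\epsilon^4}{Kd^3}. \tag{15}$$

Expanding $e^{i\theta H_z}$ as a product over qubits gives
$$W_z=\sum_{|J|\text{ odd}}w_J\prod_{l\in J}\vec z_l\cdot\vec\sigma^{(l)},\qquad|w_J|=\sin^{|J|}\theta\,\cos^{K-|J|}\theta .$$
Take $z$ uniform. Then $\mathbb EW_z=0$. For every measure-and-prepare channel $\mathcal E$,
$$\mathbb E\langle W_z,(1-\mathcal E)\Phi_z\rangle=\frac\epsilon d\sum_J\frac{w_J^2}{3^{|J|}}\sum_{\operatorname{supp}\Sigma=J}\langle\Sigma,(1-\mathcal E)\Sigma\rangle ,$$
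where $\Sigma$ runs over Pauli strings.

Every term is nonnegative, because $\langle\Sigma,\mathcal E\Sigma\rangle\le\|\Sigma\|_\infty\|\Sigma\|_1=D$. Keep only the singletons $J$ and apply Eq. (11). Their total weight is
$$K\sin^2\theta\,\cos^{2K-2}\theta\ge\Big(1-\frac1{3K}\Big)\Big(1-\frac1K\Big)^{K-1}\ge\frac2{3e}.$$
Since $\|W_z\|_\infty\le1$, we conclude that
$$\mathbb E\|\Phi_z-\mathcal E\Phi_z\|_1\ge\frac\epsilon d\cdot\frac{2D}3\cdot\frac2{3e}\ge\frac\epsilon{13}. \tag{16}$$
In particular, $Q\ge\epsilon^2/169$. Choose $\epsilon^4=\min\{1,\mu_0Kd^3/8\}$. Equation (15) gives $\mu\le\mu_0$, and $K\ge\frac12\ln d$ completes (c).

*Part (d).* Dimension $D$ admits $D+1$ mutually unbiased bases, whose vectors form a 2-design [20]. Let $\Phi$ measure a label and prepare the corresponding vector $\psi$. Two pure states with squared overlap $q$ have $\mathcal M=4q(1-q)$, so $0<\mu\le4/D$.

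In any basis of $\mathbb C^d$, the design property gives $\mathbb E\sum_j|\psi_j|^4\le2/(D+1)$. By Hölder's and Jensen's inequalities,
$$\mathbb E\,C_{l_1}(\psi\psi^\dagger)=\mathbb E\Big(\sum_j|\psi_j|\Big)^2-1\ge\frac{D-1}2 .$$
Thus $Q^{l_1}\ge(D-1)^2/4\ge c\sqrt{d^5\mu}$. ∎

## IV. Experimental relevance of the bounds

The interferometer of Ref. [21], as used in Ref. [2], measures
$$\mathcal M(A,B)=4\big[\operatorname{Tr}A^2B^2-\operatorname{Tr}(AB)^2\big].$$
Feeding it outputs of independently drawn inputs estimates $\mu_\nu$. By Eq. (1), this certifies the existence of a basis with small average coherence. It requires neither tomography nor a maximization over inputs.

The maximum $\mu$ gives a guarantee for all inputs. The minimax theorem for continuous games on compact sets [22] shows that
$$Q=\min_\pi\max_\rho\int C_{\rm tr}(\Phi(\rho))^2\,d\pi ,$$
where $\pi$ ranges over distributions on bases. Averaging $\Delta$ over an optimal $\pi$ gives one measure-and-prepare channel $\mathcal E$ with
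$$\max_\rho\|\Phi(\rho)-\mathcal E\Phi(\rho)\|_1\le\sqrt{32}\,(d^3L\mu)^{1/4}.$$
Thus $\mu\le\delta^4/(1024\,d^3L)$ certifies that every output survives a classical relay with error at most $\delta$.

Equations (15) and (16) show that this threshold has the right order for general channels, even when arbitrary measure-and-prepare relays are allowed. For $K$ output qubits and $\delta\le1/13$, a certificate based on $\mu$ alone requires a threshold of order $\delta^48^{-K}/K$.

## V. Results and discussion

Theorems 1 and 2 give the range of the agreement observed in Ref. [2]. The coherence measure can be as small as a constant times $\mu$, or as large as a constant times $\sqrt{d^3L\mu}$. Both powers of $\mu$ already occur for qubits. The measure of Ref. [1] equals $\mu$ for dephasing and $\sqrt\mu$ for depolarizing noise.

The input dimension matters only until $n^2$ reaches order $\ln d$. When $n^2\le3\lfloor\log_2d\rfloor$, the construction in part (b) has $n_0=n$. In that range, the uniform distribution on all pure inputs attains the upper bound up to an absolute factor.

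The lemmas also apply to arbitrary Hermitian matrices $A_1,\dots,A_m$. If $\|[A_i,A_j]\|_2\le\varepsilon\sqrt d$ for all $i,j$, some basis satisfies
$$\frac1m\sum_i\Big(\frac{\|A_i-\Delta A_i\|_1}{d}\Big)^2\le46\,\varepsilon\sqrt{\min\{m,\ln d\}} .$$
The normalized trace norm is weaker than the norm used in Refs. [9–11]. However, the exponent of $\varepsilon$ here does not deteriorate with $m$, and the bound remains useful for arbitrarily large families.

Three limitations remain.

1. For $l_1$ coherence in higher dimensions, the power $d^{5/2}$ is optimal, but we have not decided whether the factor $\sqrt L$ is needed.
2. The basis in Theorem 1 depends on the input distribution. The guarantee for all inputs uses a random basis, and we do not prove it for one fixed basis.
3. Optimality refers to the supremum over input distributions. A particular distribution may admit a better bound.

## VI. Conclusion

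The commutator measure of Naikoo, Banerjee and Srikanth controls the coherence of the outputs of every finite-dimensional channel. The best constant in $Q\le\kappa\sqrt\mu$ has order $d^{3/2}\min\{n,\sqrt{\ln d}\}$, and the best constant in $\mu\le\kappa'Q$ is $4$. These bounds give the measure an operational meaning and fix the resolution needed to certify classical outputs with it. For qubit channels, Proposition 3 gives its exact value.
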